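\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\emp}{\varnothing}
\newcommand{\vep}{\varepsilon}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\allowdisplaybreaks

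\begin{document}

\title[Free differential Reynolds algebras without completion]{Free differential Reynolds algebras without completion and the identities of separable Volterra operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Gustavson and Li proved that a complete shuffle algebra is free among the commutative differential Reynolds algebras that are complete for a compatible filtration. We remove commutativity and determine exactly how much of the completeness hypothesis is needed. The operated subalgebra generated by the coefficients in the complete free object is shown to be free among all differential Reynolds algebras in which $y+P(\lambda y)=0$ has only the zero solution. This class contains the smooth functions with a zero-free separable Volterra kernel. The uniqueness condition can itself be dropped precisely when the weight $\lambda$ is zero or, in the noncommutative setting, is not a scalar. In the other cases we construct the unrestricted free object and give explicit generators for the nonzero kernel of its map to the complete one. As an application, we find all identities in $P$ and $\lambda$ common to the separable Volterra operators, give a normal form modulo them, and prove that they have no finite basis.
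\end{abstract}

\subjclass[2020]{17B38, 45D05, 12H05, 16S10, 08B20}
\keywords{Reynolds algebra, Volterra operator, Rota-Baxter algebra, differential algebra, free object, shuffle product, basis of identities}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs free differential Reynolds algebras with no topological or commutativity assumption, and compares them with the complete shuffle algebra of Guo, Gustavson and Li~\cite{GGL2}. We obtain
\begin{enumerate}[(i)]
\item the free objects, commutative and noncommutative, among all differential Reynolds algebras and among the complete ones;
\item the kernel of the map from the first to the second, and with it a universal property in which completeness is replaced by the uniqueness of the solution of one linear equation;
\item a complete list of the identities that relate a separable Volterra operator to its weight, and a proof that no finite list suffices.
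\end{enumerate}

\subsection{Volterra operators and Reynolds operators}
Let $K(x,t)=k(x)h(t)$ be a smooth kernel without zeros, and put
\begin{equation}\label{eq:volt}
P_K(f)(x)=\int_a^xK(x,t)f(t)\,dt,\qquad D_K(f)=\frac1h\Big(\frac fk\Big)',\qquad \lambda=D_K(1).
\end{equation}
By \cite[Theorem~2.8]{GGL2}, the operator $P=P_K$ satisfies the {\bf weighted Reynolds identity}
\begin{equation}\label{eq:rey}
P(f)P(g)=P\big(fP(g)+P(f)g-P(f)\lambda P(g)\big),
\end{equation}
and its left inverse $D_K$ obeys a modified Leibniz rule. These properties define a {\bf differential Reynolds algebra}. The weights $\lambda=0$ and $\lambda=1$ give the Rota-Baxter operators of weight zero and the classical Reynolds operators, respectively.

\subsection{Free objects with and without completion}
Free Rota-Baxter algebras are built from shuffles in the commutative case~\cite{GK1} and from trees in general~\cite{EG}. Complete and differential versions are given in~\cite{GK2,GK3}. For Reynolds operators, three approaches have been taken.

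Zhang, Gao and Guo answered a question of Birkhoff by constructing the free classical Reynolds algebra on a set~\cite{ZGG1}, and later its commutative analog~\cite{ZGG2}. There the weight is a scalar and there is no differential operator. The recent module theory of~\cite{HPZZ} also has a scalar weight. A second approach~\cite{GGL1} adds the function $k(x)/k(a)$ and its inverse to the structure, which turns $P_K$ into a twisted Rota-Baxter operator.

The third approach is the closest to ours. For a commutative coefficient algebra $A$, the main theorem of~\cite{GGL2}, Theorem~3.13 there, states that $\prod_{n\geq1}A^{\ot n}$ with a complete shuffle product is the free object among the commutative differential Reynolds algebras over $A$ that are complete for a filtration generated by $P$. The motivating algebra $C^\infty(\RR)$, with its natural filtration, is not of this kind \cite[Example~3.5]{GGL2}. One is led to ask for which algebras a computation with complete shuffles is valid.

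To make this precise, let $F$ be the free object among all differential Reynolds algebras over $A$, let $\hS$ be the complete free object, and let $U$ be the image of $F$ in $\hS$. Thus $U$ consists of the series that expand finite integral expressions. The simplest answer would be $F\cong U$, so that completeness is never needed. Our main result, Theorem~\ref{thm:main}, decides this in every case.
\begin{center}
\medskip
\begin{tabular}{l|l|l}
setting & weight & kernel of $F\to U$\\ \hline
either & $\lambda=0$ & zero\\
noncommutative & $\lambda$ not a scalar & zero\\
noncommutative & $\lambda$ a nonzero scalar & nonzero, generated by the elements \eqref{eq:tau}\\
commutative & $\lambda\neq0$ & nonzero, generated by the elements \eqref{eq:sigma}
\end{tabular}
\medskip
\end{center}
In all four cases, $U$ is the free object among the differential Reynolds algebras satisfying
\begin{equation}\label{eq:uniq}
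y+P(\lambda y)=0\ \Longrightarrow\ y=0.
\end{equation}
For $P=P_K$, this is the uniqueness theorem for linear Volterra equations of the second kind.

The first relation in the kernel is easy to see. For $K(x,t)=\exp(t-x)$ and $a=0$, the functions $u_j=P_K^j(1-P_K(1))=x^j\exp(-x)/j!$ satisfy $u_1^2=2u_0u_2$. We will find that the corresponding elements of $F$ are algebraically independent.

\subsection{Outline of the paper}
Section~\ref{sec:uniq} introduces condition~\eqref{eq:uniq} and derives two families of identities from it. In Section~\ref{sec:free} we construct $F$ (Proposition~\ref{pp:dec} and Theorem~\ref{thm:basis}) and $\hS$ (Theorem~\ref{thm:complete}). We then prove the main theorem in five steps, one of which gives a basis of $U$ in the commutative case (Proposition~\ref{pp:reduced}). Section~\ref{sec:app} applies the results to the identities of Volterra operators (Theorems~\ref{thm:volt} and~\ref{thm:nfb}).

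\smallskip\noindent
{\bf Notations.} The ground field $\bk$ has characteristic zero. Algebras are associative and unital, and $L_a$ denotes left multiplication by $a$. We treat two settings in parallel. In the {\bf commutative setting} all algebras are commutative, and in the {\bf noncommutative setting} no such condition is imposed. Free algebras and the coproduct $A*B$ are taken in the setting at hand. If $A=\bk\oplus A'$ and $B=\bk\oplus B'$ as vector spaces, then $A*B$ is the direct sum of its {\bf alternating summands}
\[
\bk,\quad A',\quad B',\quad A'\ot B',\quad B'\ot A',\quad A'\ot B'\ot A',\quad B'\ot A'\ot B',\ \ldots,
\]
of which only the first four occur in the commutative setting.

\section{Reynolds algebras with the uniqueness property}\label{sec:uniq}

\subsection{Definitions and realizations}
The first three notions below are from~\cite{GGL2}.

\begin{defn}
\begin{enumerate}[(a)]
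\item A {\bf Reynolds algebra of weight} $\lambda\in R$ is an algebra $R$ with a linear operator $P$ satisfying Eq.~\eqref{eq:rey}. An {\bf operated ideal} is a $P$-stable ideal.
\item A {\bf unit-modified differential algebra} is an algebra with a linear operator $D$ such that $D(xy)=D(x)y+xD(y)-xD(1)y$. Equivalently, $D-L_{D(1)}$ is a derivation.
\item A {\bf differential Reynolds algebra} carries both structures, with $\lambda=D(1)$ and $DP=\id$.
\item A Reynolds algebra has the {\bf uniqueness property} if $\id+PL_\lambda$ is injective.
\item A (differential) Reynolds algebra is {\bf complete} if it is given subspaces $R=R_0\supseteq R_1\supseteq\cdots$ with $R\cong\varprojlim R/R_n$, $R_mR_n\subseteq R_{m+n}$ and $P(R_n)\subseteq R_{n+1}$, and if $D$, when present, is continuous. Morphisms of complete algebras are required to be continuous.
\end{enumerate}
\end{defn}

Fix an algebra $A\neq0$ and $\lambda\in A$. A Reynolds algebra {\bf over} $(A,\lambda)$ is one with an algebra homomorphism $A\to R$ that sends $\lambda$ to the weight. The image need not be central. For a unit-modified differential algebra $(A,d)$ we always take $\lambda=d(1)$, and for a differential Reynolds algebra {\bf over} $(A,d)$ we require $A\to R$ to intertwine $d$ and $D$. Morphisms respect the operators and the maps from $A$. As in~\cite{GGL2}, the {\bf free object} of such a category is its initial object.

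\begin{exam}\label{ex:uniq}
\begin{enumerate}[(a)]
\item Complete Reynolds algebras have the uniqueness property, and so do the compatible algebras of~\cite{GGL2}. In both, $PL_\lambda$ raises a separated filtration.
\item The smooth functions on an open interval, with the operators in Eq.~\eqref{eq:volt}, have the uniqueness property by Gronwall's inequality. The same holds for smooth matrix-valued functions with $P(f)(x)=\int_a^xk(x)k(t)^{-1}f(t)\,dt$ and $D(f)=k(k^{-1}f)'$, where $k$ is a smooth invertible matrix function.
\item The operators $P=D=\id$ on any algebra have weight $1$ and the uniqueness property, although $P$ raises no separated filtration of a nonzero algebra.
\end{enumerate}
\end{exam}

\subsection{Identities implied by uniqueness}
In any Reynolds algebra we write
\[
e=1-P(\lambda).
\]

\begin{lemma}\label{lem:prod}
If $u=ce+P(f)$ and $v=c'e+P(g)$ with $c,c'\in\bk$, then
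\[
uv=cc'e+P(fv+ug-u\lambda v).
\]
\end{lemma}
\begin{proof}
We have $u-c=P(f-c\lambda)$ and $v-c'=P(g-c'\lambda)$. Hence Eq.~\eqref{eq:rey} gives
\[
uv=cc'+P\big((f-c\lambda)v+u(g-c'\lambda)-(u-c)\lambda(v-c')\big).
\]
The argument of $P$ equals $fv+ug-u\lambda v-cc'\lambda$.
\end{proof}

A {\bf word} in $R$ is a pure tensor of elements of $R$, and $\emp$ is the empty word. Define $Y(\emp|\emp)=e$ and, for $\alpha=f\ot\alpha'$ and $\beta=\beta'\ot g$,
\begin{equation}\label{eq:Y}
Y(\alpha|\beta)=P\big(fY(\alpha'|\beta)-Y(\alpha|\beta')g\big).
\end{equation}
The first term is omitted when $\alpha=\emp$ and the second when $\beta=\emp$. We extend $Y$ bilinearly and set
\[
Z(\alpha)=Y(\alpha|\emp),\quad\text{so that}\quad Z(f_1\ot\cdots\ot f_n)=P(f_1P(f_2\cdots P(f_ne)\cdots)).
\]
With $\sh$ the ordinary shuffle product, put
\begin{align}
\sigma(\alpha,\beta)&=Z(\alpha)Z(\beta)-e\,Z(\alpha\sh\beta),\label{eq:sigma}\\
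\tau(\alpha,\gamma,\beta)&=\sum_{\gamma=\gamma_1\ot\gamma_2}Y(\alpha|\gamma_1)\,Y(\gamma_2|\beta),\qquad\gamma\neq\emp.\label{eq:tau}
\end{align}
The sum is over all cuts of $\gamma$ into two words, possibly empty.

\begin{prop}\label{pp:ident}
Let $R$ have the uniqueness property. If $\lambda$ is central, then every $\tau(\alpha,\gamma,\beta)$ is zero. If $R$ is commutative, then every $\sigma(\alpha,\beta)$ is zero.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:prod} to each product in Eq.~\eqref{eq:tau}. Since $\gamma\neq\emp$, the constant $cc'$ is always zero. For $\gamma=\gamma'\ot h\ot\gamma''$, the term $Y(\alpha|\gamma')hY(\gamma''|\beta)$ arises from the two cuts next to $h$, with opposite signs. What remains is
\[
(\id+PL_\lambda)\tau(\alpha,\gamma,\beta)=P\big(f\,\tau(\alpha',\gamma,\beta)-\tau(\alpha,\gamma,\beta')\,g\big),
\]
with the conventions of Eq.~\eqref{eq:Y}. The first claim follows by induction on the total length of $\alpha$ and $\beta$.

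For commutative $R$, we have $\sigma(\alpha,\beta)=0$ if either word is empty. For $\alpha=f\ot\alpha'$ and $\beta=g\ot\beta'$, Lemma~\ref{lem:prod} and the recursion $\alpha\sh\beta=f\ot(\alpha'\sh\beta)+g\ot(\alpha\sh\beta')$ give
\[
(\id+PL_\lambda)\sigma(\alpha,\beta)=P\big(f\sigma(\alpha',\beta)+g\sigma(\alpha,\beta')\big),
\]
and the same induction applies.
\end{proof}

For central $\lambda$ and $u_j=(PL_\lambda)^j(e)$, a special case that we will use twice is
\begin{equation}\label{eq:q}
q_n:=\tau(\emp,\lambda^{\ot 2n},\emp)=\sum_{j=0}^{2n}(-1)^ju_ju_{2n-j},\qquad n\geq1.
\end{equation}

\begin{remark}
For $P_K$, the element $e=k(x)/k(a)$ is the twist of~\cite{GGL1}, where $L_e^{-1}P_KL_e$ is shown to be a Rota-Baxter operator. In that case $\sigma=0$ amounts to the classical shuffle formula for iterated integrals~\cite{Ree}, and $\tau(\emp,\gamma,\emp)=0$ to the weight zero form of Atkinson's factorization~\cite{At}. Here $e$ need not be invertible. Our concern is to show that these identities are independent of Eq.~\eqref{eq:rey}, and that there are no others.
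\end{remark}

We will need the identities $\tau=0$ in matrix form. Operators act on matrices entrywise.

\begin{lemma}\label{lem:matrix}
Let $R$ be a Reynolds algebra in which every $\tau(\alpha,\gamma,\beta)$ is zero. Let $\Phi,\Gamma,\Psi$ be strictly triangular square matrices over $R$, and let $C,C'$ be matrices over $\bk$ with $CC'=0$. If
\[
\ba=Ce+P(\Phi\ba-\ba\Gamma),\qquad \bb=C'e+P(\Gamma\bb-\bb\Psi),
\]
then $\ba\bb=0$.
\end{lemma}
\begin{proof}
For $X=\Phi,\Gamma,\Psi$, let $X^*=\sum_{n\geq0}X^n$, with the powers computed over the tensor algebra of the vector space $R$. The sum is finite. By triangularity each of the two equations has only one solution, and Eq.~\eqref{eq:Y} shows that the solutions are
\[
\ba_{il}=\sum_{j,k}C_{jk}Y(\Phi^*_{ij}|\Gamma^*_{kl}),\qquad
\bb_{lp}=\sum_{s,t}C'_{st}Y(\Gamma^*_{ls}|\Psi^*_{tp}).
\]
As $l$ varies, the pairs formed by a word of $\Gamma^*_{kl}$ and a word of $\Gamma^*_{ls}$ run through all cuts of all words of $\Gamma^*_{ks}$. By hypothesis only the empty word contributes to $\ba\bb$, and it occurs only for $k=s$. Therefore
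\[
(\ba\bb)_{ip}=\sum_{j,t}(CC')_{jt}\,Y(\Phi^*_{ij}|\emp)\,Y(\emp|\Psi^*_{tp})=0.\qedhere
\]
\end{proof}

\section{Free differential Reynolds algebras}\label{sec:free}

\subsection{The unrestricted free objects}
Let $F=F(A,\lambda)$ be the free object among all Reynolds algebras over $(A,\lambda)$, which exists by universal algebra. We first show that it also solves the differential problem. The proof of part (a) follows the pattern of Lambek's lemma on initial algebras~\cite{La}.

\begin{prop}\label{pp:dec}
\begin{enumerate}[(a)]
\item The operator $P$ is injective on $F$, we have $1\notin P(F)$, and the natural map $A*(\bk\oplus P(F))\to F$ is an isomorphism.
\item If $(A,d)$ is a unit-modified differential algebra, then $d$ extends to an operator $D$ that makes $F$ the free object among all differential Reynolds algebras over $(A,d)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The product $x\star y=xP(y)+P(x)y-P(x)\lambda P(y)$ is associative in any Reynolds algebra \cite[Proposition~2.15]{GGL2}. Let $M$ be $(F,\star)$ with a unit adjoined, let $\iota:F\to M$ be the inclusion, and put $G=A*M$. Let $\varphi:G\to F$ be the algebra homomorphism over $A$ with $\varphi\iota=P$, and set $P_G=\iota\varphi$. Then $\varphi P_G=P\varphi$, and so
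\[
P_G(x)P_G(y)=\iota(\varphi x\star\varphi y)=P_G\big(xP_G(y)+P_G(x)y-P_G(x)\lambda P_G(y)\big).
\]
Thus $G$ is a Reynolds algebra over $(A,\lambda)$ and $\varphi$ is a morphism. The morphism $\psi:F\to G$ satisfies $\varphi\psi=\id$ because $F$ is initial. Moreover $\psi\varphi\iota=\psi P=P_G\psi=\iota$, so $\psi\varphi$ fixes $A$ and $M$. Hence $\varphi$ is an isomorphism, which proves all three claims.

(b) The map $c+P(x)\mapsto x-\lambda P(x)$ is a derivation from $\bk\oplus P(F)$ to $F$, since
\[
x\star y-\lambda P(x)P(y)=(x-\lambda P(x))P(y)+P(x)(y-\lambda P(y)).
\]
By (a), it combines with the derivation $d-L_\lambda$ of $A$ to a derivation $\partial$ of $F$. Then $D=\partial+L_\lambda$ extends $d$ and $DP=\id$. Let $R$ be a differential Reynolds algebra over $(A,d)$, and let $\varphi:F\to R$ be the unique morphism of Reynolds algebras. The elements $x$ with $\varphi(Dx)=D\varphi(x)$ form a subalgebra containing $A$ and $P(F)$, hence all of $F$.
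\end{proof}

For $\lambda=0$, $F$ is the free Rota-Baxter algebra of weight zero on $A$. We now describe $F$ for $\lambda\neq0$. The idea of eliminating $P$ of a product of values of $P$ is due to Zhang, Gao and Guo~\cite{ZGG1,ZGG2}. We adapt it to an arbitrary weight and take $e$ as a generator.

Choose a basis $\{1\}\cup\mathcal A$ of $A$, with $\lambda\in\mathcal A$ if $\lambda\notin\bk$, and let $A'$ be the span of $\mathcal A$. If $T$ is the free algebra on a set of variables, then $A*T$ has a basis of {\bf monomials}. In the commutative setting these are the products $ay_1\cdots y_n$ with $a\in\{1\}\cup\mathcal A$ and variables $y_i$. In the noncommutative setting they are the products of variables and elements of $\mathcal A$ in which no two elements of $\mathcal A$ are adjacent. A monomial is {\bf forbidden} if it is a scalar multiple of
\[
\lambda\qquad\text{or of}\qquad y_1\lambda y_2\cdots y_n\quad(n\geq2),
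\]
and {\bf allowed} otherwise.

From now on the {\bf variables} are defined recursively. They are a symbol $e$, and a symbol $\br{\fm}$ for each allowed monomial $\fm$ in the variables. Let $T=\bigoplus_{n\geq0}T_n$ be the free algebra on them, graded by the {\bf degree} in the variables, and let $T_+=\bigoplus_{n\geq1}T_n$. The {\bf size} of a monomial is its total number of brackets, at all depths. It is a grading of $A*T$.

Define an algebra homomorphism $\vep:T\to\bk$, a derivation $\delta:T\to A*T$ and a linear map $\Lambda:T\to A*T$ by
\begin{gather*}
\vep(e)=1,\quad\vep(\br{\fm})=0,\qquad\delta(e)=0,\quad\delta(\br{\fm})=\fm,\\
\Lambda(1)=-\lambda,\qquad\Lambda(y_1\cdots y_n)=\sum_{i=1}^{n-1}y_1\cdots y_i\lambda y_{i+1}\cdots y_n\quad(n\geq1).
\end{gather*}
Note that $\delta$ lowers the size by one and $\Lambda$ preserves it. The map $\Delta=\delta-\Lambda$ satisfies
\begin{equation}\label{eq:Delta}
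\Delta(uv)=\Delta(u)v+u\Delta(v)-u\lambda v,\qquad u,v\in T.
\end{equation}

\begin{theorem}\label{thm:basis}
Let $\lambda\neq0$. For each $x\in A*T$ there is a unique $P(x)\in\ker\vep$ with $\Delta P(x)=x$. With this operator, $A*T$ is the free object $F(A,\lambda)$. Moreover $e=1-P(\lambda)$, $\br{\fm}=P(\fm)$, and
\begin{equation}\label{eq:taylor}
w=\vep(w)e+P(\Delta w),\qquad w\in T.
\end{equation}
\end{theorem}
\begin{proof}
Let $\pi$ be the projection onto the span of the forbidden monomials along the allowed ones. For $n\geq2$, the element $\pi\Lambda(y_1\cdots y_n)$ is $y_1\lambda y_2\cdots y_n$ in the noncommutative setting with $\lambda\notin\bk$, and is $(n-1)\lambda y_1\cdots y_n$ otherwise. So $\pi\Lambda$ maps $\bigoplus_{n\neq1}T_n$ bijectively onto the image of $\pi$. Since $\delta$ lowers the size, $\pi\Delta$ does so too. In addition, $\Delta$ maps the span of the variables $\br{\fm}$ bijectively onto $\ker\pi$. Hence $\Delta$ is surjective with kernel $\bk e$. As $\vep(e)=1$, the operator $P$ is well defined and the three formulas hold. Both sides of Eq.~\eqref{eq:rey} lie in $\ker\vep$ and have the same image under $\Delta$, by Eq.~\eqref{eq:Delta}. So they are equal.

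Let $(R,P_R)$ be a Reynolds algebra over $(A,\lambda)$. The rules $\varphi(e)=1-P_R(\lambda)$ and $\varphi(\br{\fm})=P_R(\varphi(\fm))$ recursively define an algebra homomorphism $\varphi:A*T\to R$ over $A$, and any morphism must obey them. The equality
\[
\varphi(w)=\vep(w)\varphi(e)+P_R(\varphi(\Delta w))
\]
holds for $w=1$ and for the variables. By Lemma~\ref{lem:prod} and Eq.~\eqref{eq:Delta} it passes to products, so it holds on $T$. Taking $w=P(x)$ gives $\varphi P=P_R\varphi$.
\end{proof}

\subsection{The complete free objects}
In a complete algebra the weight can be shifted at will. This is a filtered version of the classical passage from a derivation $\partial$ to the Reynolds operator $(\id+\partial)^{-1}$~\cite{Mi}.

\begin{lemma}\label{lem:shift}
Let $(R,Q)$ be a complete Reynolds algebra of weight $\mu$ and let $\nu\in R$. Then $P=(\id+QL_\nu)^{-1}Q$ makes $R$ a complete Reynolds algebra of weight $\mu+\nu$, and $Q=(\id-PL_\nu)^{-1}P$.
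\end{lemma}
\begin{proof}
The inverse exists as a geometric series. For $u=P(x)$ and $v=P(y)$ we have $u=Q(x-\nu u)$ and $v=Q(y-\nu v)$. Hence $uv=Q(z-\nu uv)$ with $z=xv+uy-u(\mu+\nu)v$. This says $uv=P(z)$. The last claim follows from $\id-PL_\nu=(\id+QL_\nu)^{-1}$.
\end{proof}

Let $S=F(A,0)$, with operator $Q$. Its defining relations are homogeneous in $Q$, so $S=\bigoplus_{n\geq0}S_n$ is graded, with $S_0=A$ and $Q$ of degree one. Put
\[
\hS=\prod_{n\geq0}S_n,\qquad P=(\id+QL_\lambda)^{-1}Q .
\]

\begin{theorem}\label{thm:complete}
The pair $(\hS,P)$ is the free complete Reynolds algebra over $(A,\lambda)$. For a unit-modified differential algebra $(A,d)$, it is also the free complete differential Reynolds algebra over $(A,d)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:shift}, $\hS$ is complete of weight $\lambda$. If $(R,P_R)$ is complete over $(A,\lambda)$, then $Q_R=(\id-P_RL_\lambda)^{-1}P_R$ has weight zero. A continuous homomorphism over $A$ intertwines $P$ and $P_R$ if and only if it intertwines $Q$ and $Q_R$. The unique morphism $(S,Q)\to(R,Q_R)$ sends $S_n$ into $R_n$, so it has a unique continuous extension to $\hS$. This proves the first claim.

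Proposition~\ref{pp:dec}, applied to $(A,d-L_\lambda)$, gives a derivation $\partial$ of $S$ with $\partial Q=\id$. It lowers degrees by at most one, so it extends continuously to $\hS$. For $D=\partial+L_\lambda$, the equation $P(x)=Q(x-\lambda P(x))$ gives $DP=\id$. In the same way $D_RP_R=\id$ gives $(D_R-L_\lambda)Q_R=\id$. So the morphism above intertwines $\partial$ and $D_R-L_\lambda$ on $S$, by Proposition~\ref{pp:dec}, and on $\hS$ by continuity.
\end{proof}

\begin{remark}
In the commutative setting, $S_n=A^{\ot(n+1)}$ with $Q(x)=1\ot x$~\cite{GK1}. The morphism from $\hS$ to the complete shuffle algebra of~\cite{GGL2} then induces the identity on the associated graded spaces, and so is an isomorphism. Thus $\hS$ is the algebra of \cite[Theorems~3.12 and~3.13]{GGL2}, and Theorem~\ref{thm:complete} supplies its noncommutative counterpart.
\end{remark}

\subsection{The universal property without completeness}
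Let $\rho:F\to\hS$ be the canonical morphism, and put
\[
U=\rho(F),\qquad\fK=\ker\rho .
\]
So $U$ is the smallest $P$-stable subalgebra of $\hS$ containing $A$. It is dense, since $P$ and $Q$ agree up to terms of higher degree.

\begin{theorem}\label{thm:main}
Let $A$ be a nonzero algebra and $\lambda\in A$.
\begin{enumerate}[(a)]
\item In either setting, $U$ is the free object among the Reynolds algebras over $(A,\lambda)$ with the uniqueness property. If $(A,d)$ is a unit-modified differential algebra, then $U$ is $D$-stable and is the free object among the differential Reynolds algebras over $(A,d)$ with the uniqueness property.
\item The uniqueness property can be omitted from {\rm(a)}, that is, $\fK=0$, if and only if $\lambda=0$, or the setting is noncommutative and $\lambda\notin\bk$.
\item In the commutative setting with $\lambda\neq0$, the operated ideal $\fK$ is generated by the elements $\sigma(\alpha,\beta)$ for all words $\alpha,\beta$ in $F$.
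\item In the noncommutative setting with $0\neq\lambda\in\bk$, it is generated by the elements $\tau(\alpha,\gamma,\beta)$ for all words $\alpha,\beta$ and $\gamma\neq\emp$ in $F$.
\end{enumerate}
\end{theorem}

Parts (c) and (d) identify all the algebras to which the universal property extends. In these cases there is a morphism $U\to R$ exactly when the stated identities hold in the operated subalgebra of $R$ generated by $A$. The proof has the following steps.
\begin{enumerate}[label={\bf Step \arabic*.},leftmargin=2cm]
\item Reduce the theorem to the study of the ideal $\fK\cap T$ (\S\ref{sss:one}).
\item Show that this ideal is zero for a noncentral weight (\S\ref{sss:two}).
\item For a central weight, show that it is graded by degree and by size (\S\ref{sss:three}).
\item Prove (c) by finding a basis of $U$ (\S\ref{sss:four}).
\item Prove (d) by reducing all relations to those of Lemma~\ref{lem:matrix} (\S\ref{sss:five}).
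\end{enumerate}

\subsubsection{{\bf Step 1.} Reduction to an ideal of $T$}\label{sss:one}
Part (a) follows from the other parts. Indeed, $U$ inherits the uniqueness property from $\hS$. If $R$ has this property, then the morphism $F\to R$ kills $\fK$, by (b)--(d) and Proposition~\ref{pp:ident}. So it factors uniquely through $U$. In the differential case, $\rho$ and $F\to R$ commute with $D$ by Proposition~\ref{pp:dec}.

If $\lambda=0$, then $\rho$ is the inclusion of $S$ in $\hS$. So let $\lambda\neq0$, and identify $F$ with $A*T$. In the cases (c) and (d), the $u_j$ are distinct variables, so the element $q_1$ of Eq.~\eqref{eq:q} is a nonzero element of $\fK$. It remains to prove (c), (d), and the vanishing of $\fK$ in the noncommutative setting with $\lambda\notin\bk$. Put
\[
\fI=\fK\cap T .
\]

\begin{lemma}\label{lem:ker}
\begin{enumerate}[(a)]
\item We have $U\cong A*(T/\fI)$, so $\fI$ generates the ideal $\fK$.
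\item An element $w\in T$ lies in $\fI$ if and only if $\vep(w)=0$ and $\Delta w\in\fK$.
\item Let $T=\bk\oplus T'$ as a vector space, with $\fI\subseteq T'$. Then $\fK$ is the direct sum of its intersections with the alternating summands formed from $A'$ and $T'$. If $V\subseteq T'$ is a subspace, an element of $\fK$ that lies in the sum of the alternating tensor products of $A'$ and $V$ belongs to the ideal generated by $\fI\cap V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:taylor}, $\rho(T)$ lies in the subalgebra $\bk\oplus Q(\hS)$. By Proposition~\ref{pp:dec}, $S$ is the direct sum of the alternating tensor products of $A'$ and $Q(S)$, and each of them is graded. Over a field, a tensor product of direct products embeds in the direct product of the tensor products. So each alternating tensor product of $A'$ and $Q(\hS)$ embeds in the completion of the corresponding summand of $S$. Hence $A*(\bk\oplus Q(\hS))\to\hS$ is injective, and (a) follows.

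For (b), apply $\rho$ to Eq.~\eqref{eq:taylor}. The component of $\rho(w)$ in $S_0$ is $\vep(w)$, and $P$ is injective on $\hS$ because $Q$ is.

By (a), the map $F\to U$ is the direct sum of tensor products of the maps $\id_{A'}$ and $T'\to T'/\fI$. The kernel of a tensor product of linear maps is spanned by the tensors having a factor in one of the kernels. Applied to the restrictions to $V$, this gives (c).
\end{proof}

\subsubsection{{\bf Step 2.} Noncentral weights}\label{sss:two}
\begin{prop}
In the noncommutative setting with $\lambda\notin\bk$, we have $\fK=0$.
\end{prop}
\begin{proof}
Give $e$ length $1$, and give $\br{\fm}$ length one more than the sum of the lengths of the variable factors of $\fm$. The elements $\bar y=y-\vep(y)$, for the variables $y$, freely generate $T$. Grade $F$ by giving $\bar y$ the length of $y$ and $A$ length zero. Then $T'=\ker\vep$ is the part of $T$ of positive length. All components of $\Delta\bar y$ are shorter than $\bar y$, so Eq.~\eqref{eq:Delta} yields
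\begin{equation}\label{eq:top}
\Delta(\bar y_1\cdots\bar y_n)=-\sum_{i=1}^{n-1}\bar y_1\cdots\bar y_i\,\lambda\,\bar y_{i+1}\cdots\bar y_n+\text{shorter terms}.
\end{equation}

Suppose that $\fI\neq0$, and choose $0\neq w\in\fI$ whose top component has the least possible length $m$. Let $V$ be the part of $T'$ of length less than $m$, so that $\fI\cap V=0$. The component of $\Delta w\in\fK$ in $T'\ot A'\ot T'$ has length at most $m$, and therefore lies in $V\ot A'\ot V$. It is zero by Lemma~\ref{lem:ker}(c). Since $\lambda\in\mathcal A$, the terms displayed in Eq.~\eqref{eq:top} lie in this summand, and they are linearly independent as $i$ and $\bar y_1\cdots\bar y_n$ vary. So the top component of $w$ is a linear combination of the $\bar y$. Then $\Delta w$ has length less than $m$, and Lemma~\ref{lem:ker}(c) gives $\Delta w=0$. By Eq.~\eqref{eq:taylor}, $w=0$, a contradiction.
\end{proof}

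\subsubsection{{\bf Step 3.} Gradings for central weights}\label{sss:three}
For the rest of the proof we are in case (c) or (d). Then $\lambda$ is central in $F$, and $\Delta=\delta-(n-1)L_\lambda$ on $T_n$. For a subspace $X$ of a space graded by size, let $X^{<m}$ consist of the elements of $X$ whose components all have size less than $m$. Since $\ker\vep$ is graded by size, Lemma~\ref{lem:ker}(c) shows that
\begin{equation}\label{eq:small}
\fK^{<m}\text{ lies in the ideal generated by }\fI^{<m}.
\end{equation}

\begin{lemma}\label{lem:grad}
\begin{enumerate}[(a)]
\item An element $w\in T_n$ lies in $\fI$ if and only if $\vep(w)=0$ and $\delta w\in\fK$.
\item The ideal $\fI$ is bigraded by degree and size.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The conditions are necessary by Lemma~\ref{lem:ker}(b). If they hold, Eq.~\eqref{eq:taylor} gives $\rho(w)=-(n-1)P(\lambda\rho(w))$. This forces $\rho(w)=0$ in $\hS$.

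(b) Assume that $\fI^{<m}$ is bigraded, as is trivially true for $m=0$. Write $\delta w=\lambda\,\theta(w)+\delta'w$, where $\theta(w)\in T$ and $\delta'w$ is a combination of monomials outside $\lambda T$. Then $\theta$ is a derivation of $T$ that lowers the size. It preserves the degree, because the allowed monomials in $\lambda T$ all lie in $\lambda T_1$. Let $\nu$ act on $T_n$ as multiplication by $n-1$. For $w\in\fI^{<m+1}$ we have
\[
\Delta w=\lambda\,(\theta-\nu)(w)+\delta'w\in\fK .
\]

We claim that $(\theta-\nu)(w)\in\fI$. In the commutative setting this is clear from $\fK=A\ot\fI$. In the noncommutative setting, the induction hypothesis and $1\notin\fI$ give $\fI^{<m}\subseteq T_+$. Hence $1\notin\fI+T_+^{<m}$, and there is a complement $T'$ of $\bk$ in $T$ containing $\fI+T_+^{<m}$. Each monomial of $\delta'w$ has size less than $m$ and a factor from $\mathcal A$. So it lies in an alternating summand, formed from $A'$ and $T'$, other than $\bk$ and $T'$. The claim follows from Lemma~\ref{lem:ker}(c).

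The $T_n$ are the generalized eigenspaces of $\theta-\nu$, for the distinct eigenvalues $1-n$. So the stable subspace $\fI^{<m+1}$ is graded by degree. Let $w\in\fI^{<m+1}\cap T_n$. Then $\delta w\in\fK^{<m}$, and by \eqref{eq:small} and the induction hypothesis all size components of $\delta w$ lie in $\fK$. Also $\vep$ kills each size component of $w$. By (a), these components lie in $\fI$.
\end{proof}

Write $\fI_n=\fI\cap T_n$. Let $\fJ$ be the operated ideal generated by the elements listed in part (c) or (d) of Theorem~\ref{thm:main}, according to the case. Proposition~\ref{pp:ident} gives $\fJ\subseteq\fK$.

\subsubsection{{\bf Step 4.} The commutative case}\label{sss:four}
Call a variable {\bf marked} if the symbol $e$ occurs in it at some depth, and {\bf plain} otherwise. In particular $e$ is marked. Define a monomial to be {\bf reduced}, recursively, if
\begin{itemize}
\item at most one of its variable factors, counted with multiplicity, is marked and different from $e$, and
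\item $\fm$ is reduced for each of its variable factors $\br{\fm}$.
\end{itemize}

\begin{prop}\label{pp:reduced}
In the commutative setting with $\lambda\neq0$, we have $\fJ=\fK$, and the reduced monomials form a basis of $U$.
\end{prop}
\begin{proof}
It suffices to show that the reduced monomials span $F$ modulo $\fJ$ and are linearly independent modulo $\fK$.

\emph{Spanning.} Whether $ay_1\cdots y_n$ is allowed depends only on $a$ and $n$. We show by induction on the size that each monomial is congruent modulo $\fJ$ to a combination of reduced ones with the same $a$, $n$ and size. Following a path down to an occurrence of $e$, we can write any marked variable as $Z(f_1\ot\cdots\ot f_r)$, where the $f_i$ are monomials such that $f_iy$ is allowed for every variable $y$. Conversely, every such word gives a marked variable. So if $Z(\alpha)$ and $Z(\beta)$ are two marked factors different from $e$, the congruence
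\begin{equation}\label{eq:rule}
Z(\alpha)Z(\beta)\equiv e\,Z(\alpha\sh\beta)\pmod{\fJ}
\end{equation}
lowers the number of such factors and keeps the degree and the size. We repeat this until at most one is left. The plain factors are already reduced. If a marked factor $\br{\fm}=P(\fm)$ remains, we apply the induction hypothesis to $\fm$. The resulting monomials are again allowed, so $P$ turns them into variables.

\emph{Independence.} We first show, by induction on the size, that $\partial/\partial y$ preserves $\fI$ for each plain variable $y=\br{ay_1\cdots y_c}$. Let $\eta$ be the derivation of $T$ that sends each variable $\br{az_1\cdots z_c}$, with the same $a$ and $c$, to $z_1\cdots z_c$, and kills the other variables. For $w\in\fI_n$, the element $\eta(w)$ is the component of degree $n+c-1$ of the coefficient of $a$ in $\delta w\in A\ot\fI$. So $\eta$ preserves $\fI$, by Lemma~\ref{lem:grad}. The $y_i$ are plain, so the derivation
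\[
[\partial/\partial y_1,[\partial/\partial y_2,\ldots,[\partial/\partial y_c,\eta]\ldots]]
\]
also preserves $\fI$. It sends a variable $z$ to $\partial^c\eta(z)/\partial y_1\cdots\partial y_c$, which is a positive integer for $z=y$ and zero otherwise. Thus it is a nonzero multiple of $\partial/\partial y$.

Suppose now that the reduced monomials are dependent modulo $\fK=A\ot\fI$. Then $\fI$ contains a nonzero bihomogeneous combination $w$ of reduced monomials. Choose one of least size. If a plain variable $y$ occurred in $w$, then $\partial w/\partial y$ would be a smaller such combination. So $w=e^{n-1}v$, where $n\geq1$ and $v\in T_1$ is a combination of reduced variables. Since $\rho(e)$ is invertible in $\hS$, we have $v\in\fI$. Then $\delta v\in\fK$ is a combination of reduced monomials of smaller size, so $\delta v=0$. Also $\vep(v)=0$, and Eq.~\eqref{eq:taylor} gives $v=0$, a contradiction.
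\end{proof}

\subsubsection{{\bf Step 5.} The noncommutative case with scalar weight}\label{sss:five}
Let $0\neq\lambda\in\bk$, and let $W=T/\fI=\bigoplus_{n\geq0}W_n$, which is bigraded by degree and size. By Lemma~\ref{lem:ker}(a),
\[
U=W\oplus(W\ot N\ot W)
\]
as a $W$-bimodule, where $N$ is the sum of the alternating tensor products of $A'$ and $W_+$ that begin and end with $A'$. By Lemma~\ref{lem:grad}, $\vep$ and $\delta$ induce maps $\vep:W\to\bk$ and $\delta:W\to U$. Let $\delta_0:W\to W$ be the first component of $\delta$, which preserves the degree. The following two properties are symmetric in left and right.
\begin{enumerate}[label=(W\arabic*)]
\item The map $(\vep,\delta)$ is injective on each $W_n$, and sends $W_1$ onto $\bk\oplus W_1\oplus(W\ot N\ot W)$.
\item Left and right multiplication by $e$ are injective on $W$.
\end{enumerate}
The injectivity in (W1) is Lemma~\ref{lem:grad}(a). The surjectivity holds because the allowed monomials are the variables and the monomials with a factor from $\mathcal A$. Property (W2) holds because $e$ is invertible in $\hS$.

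The plan is to differentiate a relation, which lowers its size, and to integrate back by (W1). For this we need to differentiate in modules. All modules below are bigraded, with sizes bounded from below. A {\bf connection} on a left $W$-module $M$ is a linear map
\[
\nabla=\nabla_0+\nabla':M\longrightarrow U\ot_WM=M\oplus(W\ot N\ot M)
\]
that lowers the size by one, such that $\nabla_0$ preserves the degree and $\nabla(wx)=\delta(w)\ot x+w\nabla(x)$. For example, $\delta$ is a connection on $W$. We record three facts, in which $E$ is a space graded by size and placed in a single degree.
\begin{enumerate}[label=(C\arabic*)]
\item A $\nabla_0$-stable submodule $M'\subseteq M$ has the connection $\nabla_0+(\id\ot\id\ot p)\nabla'$, where $p:M\to M'$ is any bigraded linear projection. Indeed, $\id\ot\id\ot p$ is left $W$-linear and fixes $W\ot N\ot M'$.
\item Let $\pi:W\ot E\to M$ be a map of bigraded modules with $\nabla_0\pi(E)\subseteq\pi(E)$ and $\nabla'\pi(E)\subseteq W\ot N\ot\operatorname{im}\pi$. Then $W\ot E$ has a connection compatible with $\pi$. It is obtained by lifting $\nabla$ on a homogeneous basis of $E$ and extending by the Leibniz rule.
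\item For any connection on $W\ot E$, the map $(\vep\ot\id,\nabla)$ is injective on each $W_n\ot E$ and sends $W_1\ot E$ onto $E\oplus(W_1\ot E)\oplus(W\ot N\ot W\ot E)$. This follows from (W1), since the map differs from $(\vep,\delta)\ot\id$ by terms that lower the size of the factor in $E$.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Let $M$ be a left $W$-module with a connection, generated by its part $E=M_0$ of degree zero. If $e$ acts injectively on $M$, then the kernel $\Omega$ of $W\ot E\to M$ is generated by its part $\Omega_1$ of degree one. The same holds for right modules.
\end{lemma}
\begin{proof}
After a shift we may assume that all sizes are nonnegative. We show that every $r\in\Omega_n$ of size $m$ lies in $W\Omega_1$. The induction is first on $m$ and then on $n$, for all such modules at once. There is nothing to prove for $n\leq1$. Give $W\ot E$ a connection by (C2). Then $\nabla_0\Omega\subseteq\Omega$ and $\nabla'\Omega\subseteq W\ot N\ot\Omega$.

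Let $n=2$, and put $E'=\Omega_1^{<m}$. By induction $\Omega^{<m}\subseteq WE'$. So (C2) applies to the multiplication map $\pi:W\ot E'\to W\ot E$, and
\[
\nabla r\in W_1E'\oplus(W\ot N\ot WE').
\]
By (C3) for $E'$, there is $z\in W_1\ot E'$ with $\nabla\pi(z)=\nabla r$. Thus $r'=r-\pi(z)\in\Omega_2$ has $\nabla r'=0$. By (C3) for $E$, there is $h\in W_1\ot E$ with $\nabla h=0$ and $(\vep\ot\id)h=(\vep\ot\id)r'$. Since $\delta e=0$ and $\vep(e)=1$, the injectivity in (C3) gives $r'=eh$. As $e$ acts injectively on $M$, we have $h\in\Omega_1$. Hence $r=\pi(z)+eh\in W_1\Omega_1$.

Let $n\geq3$. By (C1), the submodule $\bigoplus_{j\geq n-2}M_j$, with its degrees shifted, satisfies the hypotheses. Lift $r$ to an element of size $m$ of $W_2\ot W_{n-2}\ot E$. Its image in $W_2\ot M_{n-2}$ is a relation of degree two for this submodule. By the case just treated, the image is a sum $\sum v_iz_i$ with $v_i\in W_1$ and $z_i\in\ker(W_1\ot M_{n-2}\to M_{n-1})$. Lifting $z_i$ to $W_1\ot W_{n-2}\ot E$ and multiplying gives $\tilde z_i\in\Omega_{n-1}$, and $r-\sum v_i\tilde z_i\in W_2\Omega_{n-2}$. So $r\in W_1\Omega_{n-1}$. Taking components of size $m$, we conclude by induction.
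\end{proof}

\begin{prop}
In the noncommutative setting with $0\neq\lambda\in\bk$, we have $\fJ=\fK$.
\end{prop}
\begin{proof}
By (C1) and (W2), Lemma~\ref{lem:linear} applies to $W_+$ with $E=W_1$. It gives
\[
\fI_n\subseteq T_{n-2}\fI_2+\fI_{n-1}T_1+T_{n-1}\fI_1,\qquad n\geq3.
\]
So $\fI$ is generated by $\fI_1$ and $\fI_2$. We prove $\fI\subseteq\fJ$ by induction on the size $m$. Assume $\fI^{<m}\subseteq\fJ$, so that $\fK^{<m}\subseteq\fJ$ by \eqref{eq:small}. If $v\in\fI_1$ has size $m$, then $v=P(\delta v)\in\fJ$. It remains to treat $w\in\fI_2$ of size $m$. By what was just shown, the class of $w$ modulo $\fJ$ depends only on its image $r\in W_1\ot W_1$, and we may assume $r\neq0$.

\emph{Rows and columns.} Let $E\subseteq W_1$ be the smallest $\delta_0$-stable subspace, graded by size, with $r\in W_1\ot E$. It has a finite homogeneous basis $b_1,\ldots,b_q$, of sizes at most $m$. Let $\Omega$ be the kernel of $W\ot E\to WE\subseteq W$. By (C1) and (C2), $W\ot E$ has a connection under which $\Omega$ is stable, with $\nabla_0=\delta_0\ot\id+\id\ot\delta_0$. Identify $W\ot E$ with the rows of length $q$ over $W$. Then
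\[
\nabla a=\delta a+a\Gamma
\]
for a matrix $\Gamma$ over $U$, which is strictly triangular when the $b_j$ are ordered by size. Lemma~\ref{lem:linear} gives $\Omega=W\Omega_1$, so $\nabla\Omega\subseteq U\Omega_1$.

Grade the right module of columns by giving the $j$-th unit column the negative of the size of $b_j$. It has the connection $\nabla c=\delta c-\Gamma c$, and
\[
\delta(ac)=(\nabla a)c+a(\nabla c).
\]
Let $\Omega^\perp$ be the submodule of columns $c$ with $ac=0$ for all $a\in\Omega$. For such $c$, the last formula gives $a\nabla c=0$ for all $a\in\Omega$. This means that $\nabla_0c\in\Omega^\perp$ and $\nabla'c\in\Omega^\perp\ot N\ot W$. So the quotient of the column module by $\Omega^\perp$ has a connection, and $e$ acts injectively on it by (W2).

Moreover $\Omega^\perp$ has no nonzero element of degree zero. To see this, let $E_0\subseteq E$ be the smallest subspace with $\Omega\subseteq W\ot E_0$. It is graded by size, and it is $\delta_0$-stable because $\Omega$ is $\nabla_0$-stable. Since $r\in\Omega$, the choice of $E$ forces $E_0=E$. So no nonzero linear form on $E$ kills $\Omega$. Lemma~\ref{lem:linear} for right modules now gives $\Omega^\perp=\Omega_1^\perp W$, and hence $\nabla\Omega^\perp\subseteq\Omega_1^\perp U$.

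\emph{A closed linear system.} Start with the row $r\in\Omega_1$. Write $\nabla r$ as a $U$-combination of homogeneous rows of $\Omega_1$ of smaller size, and repeat with these rows. Sizes are bounded from below, so only finitely many rows arise. Let $\ba$ be the matrix they form. In the same way, the column $b=(b_1,\ldots,b_q)^{\mathsf T}\in\Omega_1^\perp$, of size zero, leads to a finite matrix $\bb$ of columns of $\Omega_1^\perp$. We obtain
\begin{equation}\label{eq:system}
\delta\ba=\Phi\ba-\ba\Gamma,\qquad\delta\bb=\Gamma\bb-\bb\Psi,\qquad\ba\bb=0,
\end{equation}
where $\Phi$ and $\Psi$ are matrices over $U$, strictly triangular for the orderings by size. All entries, and the equations between them, are homogeneous for the size. The entries of $\ba$ and $\bb$ lie in $W_1$ and have size at most $m$. Put $C=\vep(\ba)$ and $C'=\vep(\bb)$, so that $CC'=0$.

Lift the entries of $\ba,\bb$ to $T_1$ and those of $\Phi,\Gamma,\Psi$ to $F$, preserving sizes and lifting zero to zero. The first two equations in \eqref{eq:system} then hold modulo $\fK^{<m}\subseteq\fJ$. By Eq.~\eqref{eq:taylor}, the lifted matrices satisfy the hypotheses of Lemma~\ref{lem:matrix} in $F/\fJ$. So their product is zero there. Its entry in the row $r$ and the column $b$ is the class of $w$. Hence $w\in\fJ$.
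\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The assumption on the characteristic cannot be dropped from Theorem~\ref{thm:main}(a). Let $\bk$ have odd characteristic $p$, and take $A=\bk$ and $\lambda=1$ in the commutative setting. In $\hS$ we have $Q(x)^p=pQ(xQ(x)^{p-1})=0$, so $P(1)^p=0$. The algebra $\bk$ with $P=\id$ has the uniqueness property, but there $P(1)^p=1$.
\end{remark}

\section{Applications to the identities of Volterra operators}\label{sec:app}

\subsection{A complete list of identities}
Work in the commutative setting, with $\bk=\RR$ and the polynomial algebra $A=\RR[\lambda,z_1,\ldots,z_r]$. An element of $F$ is then an integral expression in the weight and $r$ unknown functions. We call it a {\bf Volterra identity} if it vanishes whenever the $z_i$ are replaced by smooth functions on $\RR$, and $P,\lambda$ by $P_K,D_K(1)$ for a smooth zero-free separable kernel $K$, with lower limit $0$. We do not consider identities that involve the operator $D_K$ itself, such as the modified integro-differential identity of~\cite{GGL2}.

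\begin{theorem}\label{thm:volt}
For $w\in F$, the following are equivalent.
\begin{enumerate}[(a)]
\item $w$ is a Volterra identity.
\item The image of $w$ in the complete shuffle algebra $\hS$ is zero.
\item $w=0$ follows from Eq.~\eqref{eq:rey} and the identities $\sigma(\alpha,\beta)=0$.
\item The finite reduction of $w$ to reduced monomials by the rule \eqref{eq:rule} gives zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{pp:reduced} shows that (b), (c) and (d) are equivalent. They imply (a) by Example~\ref{ex:uniq} and Proposition~\ref{pp:ident}.

Assume (a), and let $\xi=(\xi_0,\ldots,\xi_r):\RR\to\RR^{r+1}$ be smooth. For $s\neq0$,
\[
P_s(f)(x)=s\int_0^x\exp\Big(-s\int_t^x\xi_0\Big)f(t)\,dt
\]
is a separable Volterra operator of weight $\xi_0$. Regarding $s$ as a second variable makes $C^\infty(\RR^2)$ a Reynolds algebra over $(A,\lambda)$, through $\lambda\mapsto\xi_0$ and $z_i\mapsto\xi_i$, in which $w$ vanishes. We have $P_s(f)=s\int_0^x(f-\xi_0P_s(f))$. So Taylor expansion at $s=0$ is a morphism to the complete Reynolds algebra $C^\infty(\RR)[[s]]$ obtained from $Q=s\int_0^x$ by Lemma~\ref{lem:shift}. By Theorem~\ref{thm:complete}, the map from $F$ to this algebra factors through $\rho$.

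Let $w_n\in A^{\ot(n+1)}$ be the component of $\rho(w)$ in $S_n$, viewed as a polynomial function on $(\RR^{r+1})^{n+1}$. The coefficient of $s^n$ gives
\[
\int_{0<t_n<\cdots<t_1<x}w_n\big(\xi(x),\xi(t_1),\ldots,\xi(t_n)\big)\,dt_1\cdots dt_n=0,\qquad x>0.
\]
We finish with an argument familiar from Chen-Fliess series~\cite{Fl}. By bounded convergence, the equality persists for step functions $\xi$. Divide $[0,x)$, from right to left, into intervals of lengths $c_1,\ldots,c_n$. Let $\xi$ take the value $p_j$ on the $j$-th interval and $p_0$ at $x$. The integral is then a polynomial in the $c_j$, and the coefficient of $c_1\cdots c_n$ is $w_n(p_0,\ldots,p_n)$. So $w_n=0$ for all $n$, which is (b).
\end{proof}

\subsection{There is no finite basis}
A class of algebras has a {\bf finite basis of identities} if all identities valid in the class follow from finitely many of them.

\begin{theorem}\label{thm:nfb}
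None of the following classes has a finite basis of identities:
\begin{enumerate}[(a)]
\item the Reynolds algebras $(C^\infty(\RR),P_K,D_K(1))$ for the smooth zero-free separable kernels $K$;
\item the commutative complete differential Reynolds algebras;
\item the complete differential Reynolds algebras of weight $1$, commutative or not.
\end{enumerate}
The same holds for {\rm(b)} and {\rm(c)} without the differential operator.
\end{theorem}
\begin{proof}
For each $m\geq1$ we construct a commutative differential Reynolds algebra $R^{(m)}$ of weight $1$ in which $q_m\neq0$, while $\sigma(\alpha,\beta)=0$ whenever $\alpha$ and $\beta$ have total length at most $m$.

Take $A=\bk$ and $d=\id$ in the commutative setting. By Theorem~\ref{thm:basis}, $F=T=\bk[u_0,u_1,\ldots]$, where $u_j$ has size $j$, and $D=\Delta$. By Proposition~\ref{pp:reduced}, $\fI_0=\fI_1=0$. Consider the ideal
\[
\mathfrak N=\fI_2^{<m+1}\oplus\bigoplus_{n\geq3}\fI_n .
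\]
It is stable under $\delta$ by Lemma~\ref{lem:grad}. For $n\geq2$, the map $\Delta=\delta-(n-1)\id$ is therefore bijective on both $T_n$ and $\mathfrak N\cap T_n$. With $\Delta^{-1}$ its inverse on $T_n$, we have
\begin{equation}\label{eq:Pn}
P(w)=\Delta^{-1}w-\vep(\Delta^{-1}w)\,u_0,\qquad w\in T_n,\ n\geq2.
\end{equation}
As $\vep(\mathfrak N)=0$, the ideal $\mathfrak N$ is stable under $P$ and $D$. Put $R^{(m)}=T/\mathfrak N$. The element $q_m$ is a nonzero quadratic form of size $2m>m$, so it survives in $R^{(m)}$.

Let $\alpha$ be a word of length $l$ in $T$. Induction on $l$, using $P(u_j)=u_{j+1}$ and Eq.~\eqref{eq:Pn}, shows that $Z(\alpha)$ lies in $T_+$ and that its linear part is a combination of $u_0,\ldots,u_l$. So if $\alpha$ and $\beta$ have total length at most $m$, the quadratic part of $\sigma(\alpha,\beta)\in\fI$ has size at most $m$. Thus $\sigma(\alpha,\beta)\in\mathfrak N$, as required.

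Now let $\Sigma$ be a finite set of identities valid in one of the classes. Regard its members as elements of the commutative free object $F(A,\lambda)$. Here $A$ is the polynomial algebra on the unknowns and $\lambda$, with $\lambda=1$ in case (c). When $D$ is present, $A$ is instead the differential polynomial algebra on the same generators, with derivation $\partial$ and $d=\partial+L_\lambda$. Then $\Sigma\subseteq\fK$. This is Theorem~\ref{thm:volt} in case (a), and in the other cases it holds because $\hS$ belongs to the class. By Theorem~\ref{thm:main}(c), $\Sigma$ lies in the operated ideal generated by finitely many $\sigma(\alpha,\beta)$. Every substitution of elements of $R^{(m)}$ for the unknowns is given by a morphism $F(A,\lambda)\to R^{(m)}$, so $R^{(m)}$ satisfies $\Sigma$ for large $m$. But it violates the identity $q_m=0$, which holds in the class by Proposition~\ref{pp:ident}.
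\end{proof}

\end{document}
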